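\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\def\GL{\mathrm{GL}}
\def\Li{\mathrm{Li}}
\def\bb{\mathbb{B}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}

\begin{document}
\title{On a short proof of the functional relations for Arakawa--Kaneko zeta-functions associated with $\GL_2(\mathbb{C})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the duality and difference relations of Komori and Tsumura for Arakawa--Kaneko zeta-functions associated with $\GL_2(\mathbb{C})$. The estimates behind the original proof are replaced by the fact that a closed set which misses the origin has positive distance from it. This also gives a domain of convergence which is sharp up to its boundary, and in which cusps play no role. Integration by parts then yields an analytic continuation and the duality of the associated poly-Bernoulli polynomials.
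\end{abstract}

\section{Introduction}\label{sec-1}

Let $\Li_k(z)=\sum_{m\geq1}z^m/m^k$ for $k\in\mathbb{Z}$. Kaneko's poly-Bernoulli numbers are the coefficients in
\[
\frac{\Li_k(1-e^{-t})}{1-e^{-t}}=\sum_{m=0}^\infty B_m^{(k)}\frac{t^m}{m!},\qquad
\frac{\Li_k(1-e^{-t})}{e^t-1}=\sum_{m=0}^\infty C_m^{(k)}\frac{t^m}{m!}.
\]
They have the symmetries
\begin{equation}\label{eq:BC}
B_m^{(-k)}=B_k^{(-m)},\qquad C_m^{(-k-1)}=C_k^{(-m-1)}\qquad(k,m\in\mathbb{Z}_{\geq0})
\end{equation}
(see \cite{K97,K10}). Arakawa and Kaneko \cite{AK} interpolated $(-1)^mC_m^{(k)}$ by a zeta-function $\xi(k;s)$, and Kaneko and Tsumura \cite{KaT} interpolated $B_m^{(k)}$ by a function $\eta(k;s)$. Yamamoto \cite{Y} allowed $k$ to be complex and deduced $\eta(u;s)=\eta(s;u)$ from a symmetric double integral. His result, which has a version in several variables, was extended by Nishibiro \cite{N}.

Komori and Tsumura \cite{KT} placed $\xi$ and $\eta$ in one family. For $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\GL_2(\mathbb{C})$, write $j_N(g,z)=az+b$, $j_D(g,z)=cz+d$ and $gz=j_N(g,z)/j_D(g,z)$. Their function is
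\begin{equation}\label{eq:def}
\xi_D(u,s;y,w;g)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-wt}\frac{\Phi(ge^t,u,y)}{j_D(g,e^t)}\,dt,
\end{equation}
where $\Phi$ is the Lerch transcendent and $g$ is subject to
\begin{equation}\label{eq:adm}
g([1,\infty])\cap[1,\infty]\subset\{g1,g\infty\}\cap\{1,\infty\}.
\end{equation}
Their main theorem \cite[Theorem 4.3]{KT} consists of three infinite families of duality relations, which exchange $(u,y,g)$ with $(s,w,g^{-1})$. (All numbering refers to the arXiv version of \cite{KT}.)

Most of the work in their proof goes into the absolute convergence of a double integral. The two arcs in \eqref{eq:adm} may share an endpoint, and may even meet there at angle zero, forming a \emph{cusp}. In \cite{KT}, cusps and other common endpoints lead to separate minimization problems, each with several cases, and convergence is reached through seven lemmas (Lemmas 2.5, 2.6, 3.5 and 7.1--7.4).

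In this paper one observation takes their place. At a common endpoint, the denominator of the integrand has the form $\alpha U+\beta Y+\gamma UY$. Divided by $UY$, it is an affine function of $1/U$ and $1/Y$, so its range is closed and hence bounded away from zero. With this bound, all three families of relations follow from one integration by parts and one differentiation, for every $g$ satisfying \eqref{eq:adm}.

Several ingredients come from earlier work. Reading the duality from a symmetric kernel is the idea of \cite{Y} and \cite{KT}. Raising the kernel to a power by a differential operator appears in \cite[Lemma 2.3]{KT} (compare \cite[Theorem 2.1]{KST}), and the coordinates $U,Y$ are those of \cite[Section 7]{KT}. Continuation by integration by parts is classical. Nilsson and Passare \cite{NP} carry it out for Mellin transforms of rational functions, under a non-vanishing hypothesis which excludes cusps. None of the results of these papers is assumed below.

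In Section \ref{sec-2}, we state the inequality (Lemma \ref{lm:key}) and derive the rules for our integral transform. In Section \ref{sec-3}, we find the domain of convergence of the double integral (Theorem \ref{thm:domain}).

In Section \ref{sec-4}, we prove the difference and duality relations (Theorems \ref{thm:diff} and \ref{thm:dual}).

Sections \ref{sec-5} and \ref{sec-6} are not needed for these relations. There we continue $\xi_D$ analytically, correct the domain stated in \cite[Theorem 5.3]{KT} (Remark \ref{rem:corr}), and pass to poly-Bernoulli polynomials. Section \ref{sec-7} contains the proof of Lemma \ref{lm:key}.

\section{Preliminaries}\label{sec-2}

For $\Re u,\Re y>0$, the Lerch transcendent $\Phi(z,u,y)=\sum_{m\geq0}z^m(m+y)^{-u}$ is continued from $|z|<1$ to $z\in\mathbb{C}\setminus[1,\infty)$ by
\begin{equation}\label{eq:Lerch}
\Phi(z,u,y)=\frac1{\Gamma(u)}\int_0^\infty\frac{x^{u-1}e^{-yx}}{1-ze^{-x}}\,dx,
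\end{equation}
as one sees by expanding the geometric series.

We fix $g$ satisfying \eqref{eq:adm}. This condition says that $gT=X$ with $T,X\in[1,\infty]$ forces $T,X\in\{1,\infty\}$, so it holds for $g^{-1}$ as well. Throughout we put
\[
T=e^t,\qquad X=e^x,\qquad p=e^{-t},\qquad q=e^{-x},
\]
\[
P=P_g(T,X)=(cT+d)X-(aT+b),\qquad Q=\frac{P}{TX}=(c+dp)-(a+bp)q.
\]
Since $Q=0$ is equivalent to $g(1/p)=1/q$ on the Riemann sphere, \emph{the only possible zeros of $Q$ in the square $0\leq p,q\leq1$ are its corners}.

We cut the square into four quarters, indexed by $(T_0,X_0)\in\{1,\infty\}^2$. Each is given by $0\leq U,Y\leq1/2$, where
\[
U=\begin{cases}1-p&(T_0=1),\\ p&(T_0=\infty),\end{cases}\qquad
Y=\begin{cases}1-q&(X_0=1),\\ q&(X_0=\infty).\end{cases}
\]
Call a quarter \emph{singular} if $gT_0=X_0$, and \emph{regular} otherwise. On a singular quarter $Q$ vanishes at $U=Y=0$ and has degree at most one in each variable, so
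\begin{equation}\label{eq:local}
Q=\alpha U+\beta Y+\gamma UY.
\end{equation}
Here $\alpha\beta\neq0$, because $Q\neq0$ at $(U,Y)=(1/2,0)$ and $(0,1/2)$.

We write $f\ll h$, or $h\gg f$, if $f\leq Ch$ for a constant $C>0$. The next inequality is proved in Section \ref{sec-7}.

\begin{lemma}\label{lm:key}
On a regular quarter $|Q|\gg1$. On a singular quarter
\[
|Q|\gg UY+|\alpha U+\beta Y|.
\]
\end{lemma}

For a function $f(t,x)$ on $(0,\infty)^2$, let
\[
\cM[f]=\cM[f](u,s;y,w)=\frac1{\Gamma(s)\Gamma(u)}\int_0^\infty\!\!\int_0^\infty t^{s-1}x^{u-1}e^{-wt-yx}f(t,x)\,dt\,dx.
\]
Put $E=e^{t+x}/(tx)$. As $e^{t/2}\geq t$, we have $E\geq e^{(t+x)/2}\geq1$. Let $\cR$ be the ring of smooth functions $f$ such that $f$ and each of its partial derivatives is $O(E^C)$ for some $C$, which may depend on the derivative. If $f\in\cR$, then $\cM[f]$ converges absolutely for \emph{large parameters}, that is, whenever the real parts of $u,s,y,w$ all exceed some constant.

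We denote by $D_u$ the shift $D_uF(u)=F(u+1)$, and likewise for $s,y,w$.

\begin{lemma}\label{lm:rules}
The ring $\cR$ contains $T$, $X$ and $1/P$. For $f\in\cR$ and large parameters,
\begin{align}
D_y^{-1}\cM[f]&=\cM[Xf],& D_w^{-1}\cM[f]&=\cM[Tf],\label{eq:shift}\\
(D_u^{-1}-y)\cM[f]&=-\cM[\partial_xf],& (D_s^{-1}-w)\cM[f]&=-\cM[\partial_tf].\label{eq:parts}
\end{align}
\end{lemma}

\begin{proof}
We have $T,X\leq E^2$. On every quarter $U\geq p(1-p)\geq te^{-2t}$ and $Y\geq xe^{-2x}$, so Lemma \ref{lm:key} gives $|P|\gg TXUY\geq1/E$. All derivatives of $T$, $X$ and $1/P$ are polynomials in these three functions, which proves the first claim.

The rules \eqref{eq:shift} are immediate. For \eqref{eq:parts}, integrate by parts using $\partial_x(x^{u-1}/\Gamma(u))=x^{u-2}/\Gamma(u-1)$, and similarly in $t$. The boundary terms vanish for large parameters because $f=O(E^C)$.
\end{proof}

\section{The zeta-functions and their domain}\label{sec-3}

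For $0<t<\infty$, condition \eqref{eq:adm} gives $ge^t\in\mathbb{C}\setminus[1,\infty)$, so \eqref{eq:Lerch} applies to the integrand of \eqref{eq:def}. Following \cite{KT}, we also put $\xi_N(u,s;y,w;g)=\xi_D(u,s;y+1,w;g)$. By Fubini's theorem,
\begin{equation}\label{eq:double}
\xi_D=\cM[K_D],\quad \xi_N=\cM[K_N],\qquad\text{where}\quad K_D=\frac XP=\frac pQ,\quad K_N=\frac1P,
\end{equation}
whenever the double integrals converge absolutely. By Lemma \ref{lm:rules}, they do so for large parameters. We now make the region precise.

\begin{definition}\label{def:Omega}
Put $\sigma_1=\Re s$, $\sigma_\infty=\Re w+1$, $\tau_1=\Re u$ and $\tau_\infty=\Re y$. Let $\Omega(g)\subset\mathbb{C}^4$ be the convex open set on which these four numbers are positive and
\begin{equation}\label{eq:vertex}
\sigma_{T_0}+\tau_{X_0}>1\quad\text{for all $T_0,X_0\in\{1,\infty\}$ with $gT_0=X_0$.}
\end{equation}
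\end{definition}

\begin{theorem}\label{thm:domain}
On $\Omega(g)$, both $\cM[K_D]$ and \eqref{eq:def} converge absolutely, and $\xi_D$ is holomorphic in $(u,s,y,w)$.
\end{theorem}

\begin{proof}
In the variables $p,q$, we must bound the integral of
\[
W/|Q|,\qquad W=t^{\sigma_1-1}p^{\sigma_\infty-1}x^{\tau_1-1}q^{\tau_\infty-1},
\]
over each quarter. If $T_0=1$, then $p$ and $t/U$ lie between positive constants. If $T_0=\infty$, then $p=U$ and $t=\log(1/U)\geq\log2$. The same holds for $q,x,Y$. Hence, for any real $\sigma<\sigma_{T_0}$ and $\tau<\tau_{X_0}$,
\begin{equation}\label{eq:weight}
W\ll U^{\sigma-1}Y^{\tau-1},
\end{equation}
locally uniformly in the parameters. Near a point of $\Omega(g)$ we may take $\sigma,\tau>0$, which settles the regular quarters.

On a singular quarter we may also take $\sigma+\tau>1$. Choose $0<\kappa<\min(1,\sigma,\tau,\sigma+\tau-1)$. Lemma \ref{lm:key} gives $|Q|\gg(UY)^\kappa|\alpha U+\beta Y|^{1-\kappa}$. With
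\[
U=r\theta,\qquad Y=r(1-\theta),\qquad \ell(\theta)=\alpha\theta+\beta(1-\theta),
\]
the integral is therefore at most a constant times
\begin{equation}\label{eq:polar}
\int_0^1r^{\sigma+\tau-2-\kappa}\,dr\int_0^1\theta^{\sigma-1-\kappa}(1-\theta)^{\tau-1-\kappa}|\ell(\theta)|^{\kappa-1}\,d\theta.
\end{equation}
This is finite, since $\ell$ has at most one zero, which is simple and different from $0$ and $1$. The majorant is locally uniform in the parameters, so holomorphy follows.
\end{proof}

\begin{remark}
The domain in \cite[Theorem 3.6]{KT} is $\sigma_Z>\mu_Z$, $\tau_Z>\nu_Z$ $(Z=1,\infty)$. Here $\mu_Z,\nu_Z\geq0$, and if $gT_0=X_0$, then $\mu_{T_0}+\nu_{X_0}$ equals $2$ at a cusp and $1$ otherwise. It is thus contained in $\Omega(g)$. For example, $gT=T+\sqrt{-1}$ has a cusp at $\infty$, and the requirement $\Re(y+w)>1$ is relaxed to $\Re(y+w)>0$.

Outside the closure of $\Omega(g)$, the double integral does not converge absolutely. Indeed, \eqref{eq:weight} is reversed for $\sigma>\sigma_{T_0}$ and $\tau>\tau_{X_0}$, while $|Q|\ll1$ on every quarter and $|Q|\ll r$ on singular ones.
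\end{remark}

\section{Relations among the zeta-functions}\label{sec-4}

In this section we prove \cite[Theorems 4.1 and 4.3]{KT}. It is enough to do so for large parameters. Indeed, by Theorem \ref{thm:domain} each term is holomorphic on a convex open set containing all large parameters. The identity theorem extends a relation to the intersection of these sets, and then to any common analytic continuation of its terms.

\begin{theorem}[Difference relations]\label{thm:diff}
We have
\[
j_D(g,D_w^{-1})\,\xi_D(u,s;y,w;g)-j_N(g,D_w^{-1})\,\xi_N(u,s;y,w;g)=y^{-u}w^{-s}.
\]
\end{theorem}

\begin{proof}
Apply $\cM$ to $j_D(g,T)K_D-j_N(g,T)K_N=1$ and use \eqref{eq:shift}.
\end{proof}

Put $(\varepsilon_D,\delta_D)=(1,1)$ and $(\varepsilon_N,\delta_N)=(-1,0)$, so that $K_A=X^{\delta_A}/P$ for $A\in\{D,N\}$. The three families of \cite[Theorem 4.3]{KT} are the cases $(A,B)=(D,D)$, $(N,N)$ and $(D,N)$ of the next formula.

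\begin{theorem}[Duality relations]\label{thm:dual}
Let $g\in\GL_2(\mathbb{C})$ satisfy \eqref{eq:adm}. For $n\in\mathbb{Z}_{\geq0}$ and $A,B\in\{D,N\}$,
\begin{multline}\label{eq:dual}
j_B(g^{-1},D_y^{-1})^nD_w^{-(n+1)\delta_B}\Bigl(\prod_{k=1}^n(D_u^{-1}-y+\varepsilon_Ak)\Bigr)\xi_A(u,s;y,w;g)\\
=\Bigl(\frac{-1}{\det g}\Bigr)^{n+1}j_A(g,D_w^{-1})^nD_y^{-(n+1)\delta_A}\Bigl(\prod_{k=1}^n(D_s^{-1}-w+\varepsilon_Bk)\Bigr)\xi_B(s,u;w,y;g^{-1}).
\end{multline}
\end{theorem}

\begin{proof}
From $1/K_D=j_D(g,T)-j_N(g,T)e^{-x}$ and $1/K_N=j_D(g,T)e^x-j_N(g,T)$, we get $(\varepsilon_A+\partial_x)(1/K_A)=j_A(g,T)$. Hence
\[
(\varepsilon_Ak-\partial_x)K_A^k=k\,j_A(g,T)K_A^{k+1}.
\]
Use this for $k=1,\ldots,n$. By Lemma \ref{lm:rules}, the left-hand side of \eqref{eq:dual} equals
\begin{equation}\label{eq:sym}
n!\,\cM\left[\frac{j_A(g,T)^n\,j_B(g^{-1},X)^n\,(X^{\delta_A}T^{\delta_B})^{n+1}}{P_g(T,X)^{n+1}}\right].
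\end{equation}
Now exchange $(u,y,A,g)$ with $(s,w,B,g^{-1})$ in this computation, and swap the names of $t$ and $x$. The weight in $\cM$ and the numerator in \eqref{eq:sym} are unchanged, while $P_g(T,X)$ is replaced by
\[
P_{g^{-1}}(X,T)=\frac{(-cX+a)T-(dX-b)}{\det g}=-\frac{P_g(T,X)}{\det g}.
\]
So the right-hand side of \eqref{eq:dual} also equals \eqref{eq:sym}.
\end{proof}

\section{Analytic continuation}\label{sec-5}

Let $\Omega^*(g)$ be the convex open set obtained by deleting the conditions $\Re s>0$ and $\Re u>0$ from Definition \ref{def:Omega}. Iterating \eqref{eq:parts} gives, for $f\in\cR$, $k,m\in\mathbb{Z}_{\geq0}$ and large parameters,
\begin{equation}\label{eq:iter}
\cM[f](u,s;y,w)=\cM\bigl[(y-\partial_x)^k(w-\partial_t)^mf\bigr](u+k,s+m;y,w).
\end{equation}

\begin{theorem}\label{thm:cont}
The function $\xi_D$ extends holomorphically to $\Omega^*(g)$.
\end{theorem}

\begin{proof}
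We keep the notation of the proof of Theorem \ref{thm:domain}. Put $\chi=0$ on regular quarters and $\chi=\phi(r)\psi(\theta)$ on singular ones. Here $\phi$ is smooth, equal to $1$ for $r\leq1/8$ and to $0$ for $r\geq1/4$, and $\psi\in C_c^\infty(0,1)$ equals $1$ near the zero of $\ell$ in $(0,1)$, if there is one. Then
\[
\xi_D=\cM[p\chi/Q]+\cM[pf],\qquad f=(1-\chi)/Q.
\]
In the first term $\theta$ stays away from $0$ and $1$, so \eqref{eq:polar} requires only $\sigma+\tau>1$ and $\kappa$ small. This term is therefore holomorphic on $\Omega^*(g)$.

On a regular quarter all derivatives of $f$ are bounded. On a singular quarter, say that a function has \emph{degree} $\rho$ if its $m$-th derivatives in $(U,Y)$ are $O(r^{\rho-m})$ for all $m\geq0$. The function $\chi$ has degree $0$, and Lemma \ref{lm:key} gives $|Q|\gg r$ on the support of $1-\chi$. Hence $f$ has degree $-1$. If $T_0=1$, then $\partial_t=(1-U)\partial_U$ lowers the degree by one. If $T_0=\infty$, then $\partial_t=-U\partial_U$ preserves it. The same holds for $\partial_x$. In particular $pf\in\cR$, because $1/r\leq1/U\leq E^3$.

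For $L\in\mathbb{Z}_{\geq1}$, \eqref{eq:iter} now gives
\[
\cM[pf](u,s;y,w)=\cM[pf_L](u+L,s+L;y,w),\qquad f_L=(y-\partial_x)^L(w+1-\partial_t)^Lf.
\]
Let $L_1=L$ if $T_0=1$ and $L_1=0$ otherwise, and define $L_2$ from $X_0$ in the same way. The shift of $s$ and $u$ multiplies the bound \eqref{eq:weight} by $U^{L_1}Y^{L_2}$. On a regular quarter $f_L$ is bounded. On a singular quarter $f_L=O(r^{-1-L_1-L_2})$, so the integral is at most a constant times
\[
\int_0^1r^{\sigma+\tau-2}\,dr\int_0^1\theta^{\sigma+L_1-1}(1-\theta)^{\tau+L_2-1}\,d\theta.
\]
Thus $\cM[pf]$ extends holomorphically to the part of $\Omega^*(g)$ where $\Re u,\Re s>-L$. These convex sets increase to $\Omega^*(g)$.
\end{proof}

If $g1\neq1$, then every condition \eqref{eq:vertex} involves $y$ or $w$. So any pair $(u,s)$ is allowed once $\Re y$ and $\Re w$ are large enough.

\begin{theorem}\label{thm:values}
Suppose $g1\neq1$, and let $k,m\in\mathbb{Z}_{\geq0}$. For large $\Re y$ and $\Re w$,
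\[
\xi_D(-k,-m;y,w;g)=(y-\partial_x)^k(w-\partial_t)^mK_D\big|_{t=x=0}.
\]
\end{theorem}

\begin{proof}
On a singular quarter, Lemma \ref{lm:key} gives $|Q|\gg r^2(\theta(1-\theta)+|\ell(\theta)|)\gg r^2$. Moreover $r\geq pq$, since $U=p$ or $Y=q$. Hence $K_D$ is smooth on $[0,\infty)^2$, and each of its derivatives is $O(e^{C(t+x)})$ for some $C$.

Apply \eqref{eq:iter} to $K_D$ with exponents $k+1$ and $m+1$. The right-hand side is holomorphic for $\Re u>-k-1$, $\Re s>-m-1$ and large $\Re y,\Re w$. With $h=(y-\partial_x)^k(w-\partial_t)^mK_D$, its value at $(u,s)=(-k,-m)$ is
\[
\int_0^\infty\!\!\int_0^\infty\partial_t\partial_x\bigl(e^{-wt-yx}h\bigr)\,dt\,dx=h(0,0).\qedhere
\]
\end{proof}

\begin{example}
Let $g_\eta=\begin{pmatrix}-1&1\\0&1\end{pmatrix}=g_\eta^{-1}$. The only condition \eqref{eq:vertex} is $\Re(y+w)>0$, so $\eta(u;s)=\xi_D(u,s;1,0;g_\eta)$ is entire. Taking $n=0$, $A=B=N$ and $y=w=0$ in \eqref{eq:dual}, we recover Yamamoto's formula $\eta(u;s)=\eta(s;u)$.
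\end{example}

\begin{remark}\label{rem:corr}
For $g1\neq1$, the case $k=0$ of \cite[Theorem 5.3]{KT} (arXiv version) asserts holomorphy for all $u,s\in\mathbb{C}$, $\Re y>\nu_\infty$ and $\Re w>\mu_\infty-1$. When $g1\neq\infty$ and $g\infty\neq1$, this follows from Theorem \ref{thm:cont}.

In general, however, \eqref{eq:vertex} cannot be omitted. Take $g_\xi=\begin{pmatrix}1&-1\\1&0\end{pmatrix}$, for which $g_\xi\infty=1$ and $\mu_\infty\leq1$. Here $(y-\partial_x)K_D|_{x=0}=y-1+e^t$, and the preceding proof, applied to $x$ alone, gives
\[
\xi_D(-1,s;y,w;g_\xi)=(y-1)w^{-s}+(w-1)^{-s}.
\]
This is singular at $w=1$, on the boundary of our condition $\Re(u+w)>0$. The functional relations are not affected. We do not revisit the further extensions in $y$ and $w$ considered in \cite[Section 5]{KT}.
\end{remark}

\section{The associated poly-Bernoulli polynomials}\label{sec-6}

Assume $g1\neq1$, so that also $g^{-1}1\neq1$. As in \cite[Theorem 6.4]{KT}, the polynomials $\bb_m^{(-k)}(y,w;g)\in\mathbb{C}[y,w]$ are given by
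\[
e^{wt+yx}K_D(-t,-x)=\frac{e^{wt+yx}}{j_D(g,e^{-t})-j_N(g,e^{-t})e^x}=\sum_{k,m\geq0}\bb_m^{(-k)}(y,w;g)\frac{t^mx^k}{m!\,k!}.
\]

\begin{theorem}[Relations for the polynomials]\label{thm:poly}
At non-positive integers $u$ and $s$, Theorems \ref{thm:diff} and \ref{thm:dual} hold for all $y,w\in\mathbb{C}$, provided that each $\xi_D(-k,-m;\,\cdot\,,\,\cdot\,;g^{\pm1})$ is read as $\bb_m^{(-k)}(\,\cdot\,,\,\cdot\,;g^{\pm1})$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:values}, the two readings agree for large $\Re y$ and $\Re w$, where the relations hold by Theorem \ref{thm:cont}. Both sides are polynomials in $y$ and $w$, so they agree everywhere.
\end{proof}

Multiplying out the operators in \eqref{eq:dual}, by the binomial theorem and $z(z+1)\cdots(z+n-1)=\sum_j{n\brack j}z^j$, gives the three formulas of \cite[Theorem 6.9]{KT}.

\begin{example}
For $g=g_\eta$, $A=B=D$ and $y=w=1$, we obtain the formula of Kaneko, Sakurai and Tsumura \cite{KST}:
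\[
\sum_{j=0}^n{n\brack j}\bb_m^{(-k-j)}(1,-n;g_\eta)=\sum_{j=0}^n{n\brack j}\bb_k^{(-m-j)}(1,-n;g_\eta).
\]
The generating function shows that $\bb_m^{(-k)}(1,0;g_\eta)=B_m^{(-k)}$ and $\bb_m^{(-k)}(1,-1;g_\eta)=C_m^{(-k)}$. Thus the cases $n=0$ and $n=1$ are \eqref{eq:BC}.
\end{example}

\section{Proof of Lemma \ref{lm:key}}\label{sec-7}

\begin{proof}
A regular quarter is compact and contains no zero of $Q$, so $|Q|\gg1$ there.

On a singular quarter, let $0<U,Y\leq1/2$. By \eqref{eq:local}, the quotient $Q/(UY)=\gamma+\alpha/Y+\beta/U$ ranges over exactly the set
\[
S=\{\gamma+\alpha\lambda+\beta\lambda'\mid\lambda,\lambda'\geq2\}.
\]
This set is a closed sector, a closed half-line or a line, so it is closed. It does not contain $0$, because $Q$ vanishes only at corners. Hence $|Q|\geq\operatorname{dist}(0,S)\,UY\gg UY$. It follows that
\[
|\alpha U+\beta Y|\leq|Q|+|\gamma|UY\ll|Q|.
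\]
Both bounds extend to $UY=0$ by continuity.
\end{proof}

\end{document}
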